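\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Lovelock Black Strings and Branes at Large $D$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study asymptotically flat black strings and branes in Lovelock gravity of any order at large $D$, without expanding in the couplings. We derive the leading order non-linear effective equations and find that the couplings enter through a single number. Already in the cubic theory this number can be large enough to move the instability from long to short wavelengths. For static strings we compute the free energy through next-to-next-to-leading order (NNLO), one order beyond what is known in the Einstein-Gauss-Bonnet (EGB) theory. It is a sum of curvature integrals over a surface in flat space, and the non-uniform strings follow from it by one quadrature. The relation between their length and tension, normalized at the Gregory-Laflamme point, is the same in all the theories through next-to-leading order, and we obtain its first dependence on the couplings. In the EGB theory a small coupling $\alpha_2$ changes the threshold wavenumber of a string of radius $r_0$ by the fraction $-(D-8+\mathcal O(1/D))\,\alpha_2/r_0^2$.
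\end{abstract}

\section{Introduction}

A black string wrapped on a circle is unstable when the circle is long compared with the horizon radius \cite{GL}. At the threshold of this Gregory-Laflamme (GL) instability, a branch of non-uniform black strings (NUBS) leaves the uniform ones (UBS). The order of the transition between them changes at a critical dimension $D_*\simeq13.5$ \cite{Sorkin}.

The $1/D$ expansion has made much of this accessible analytically. At large $D$ the radial equations can be integrated, which leaves effective equations for a membrane in flat space \cite{BDMMS,EST}. In Einstein gravity they are known to high order and locate the critical dimension accurately \cite{ELMST}.

Less is known in the presence of higher curvature terms. Chen, Li and Zhang \cite{CLZ} derived the leading order equations for EGB black strings. Covariant EGB membrane equations were obtained in \cite{Saha,DS}, at finite coupling in the leading order. Suzuki and Tomizawa \cite{ST} carried the EGB string to next-to-leading order (NLO), where the metric already contains a number of polylogarithms. They found that the coupling lowers the threshold wavenumber at large $D$, whereas numerical work shows the opposite for $5\le D\le8$ \cite{BDR}, and noted that NNLO is needed to examine this reversal. The non-linear evolution in five dimensions has recently been simulated in \cite{FKY}. All these works concern the quadratic theory.

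In this paper we treat every Lovelock theory \cite{Lovelock} that satisfies two positivity conditions, and we reach NNLO for static strings. In section \ref{s2} we derive the effective equations (\ref{eff1}) and (\ref{eff2}) for black $p$-branes. In section \ref{s3} we obtain the NNLO free energy (\ref{free}) and solve for the NUBS. In section \ref{s4} we discuss the instability, its threshold and the critical dimension. Section \ref{s5} is a summary, and some computations are given in the appendices. As usual in this subject, the results are derived order by order in $1/D$, and we do not address convergence.

\section{Effective equations}\label{s2}

In this section we consider branes with $p$ flat directions and a transverse sphere $S^{n+1}$. Thus $D=n+p+3$, and we take $n\to\infty$ at fixed $p$.

\subsection{Set up}

The action is
\begin{equation}
I=\frac1{16\pi G}\int d^Dx\sqrt{-g}\sum_{l=1}^{l_{\max}}\alpha_lL_l,\qquad
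L_l=2^{-l}\delta^{\mu_1\dots\mu_{2l}}_{\nu_1\dots\nu_{2l}}R^{\nu_1\nu_2}_{\mu_1\mu_2}\cdots R^{\nu_{2l-1}\nu_{2l}}_{\mu_{2l-1}\mu_{2l}},
\end{equation}
with $\alpha_1=1$. The field equations are
\begin{equation}
\mathcal E^\mu_\nu\equiv\sum_l\alpha_l\,2^{-l}\delta^{\mu\mu_1\dots\mu_{2l}}_{\nu\nu_1\dots\nu_{2l}}R^{\nu_1\nu_2}_{\mu_1\mu_2}\cdots R^{\nu_{2l-1}\nu_{2l}}_{\mu_{2l-1}\mu_{2l}}=0 .
\end{equation}
In the limit we hold fixed the polynomial
\begin{equation}
h(\psi)=\sum_l\tilde\alpha_l\psi^l,\qquad \tilde\alpha_l=\frac{(D-3)!}{(D-2l-1)!}\,\alpha_l .
\end{equation}
The spherical black hole of unit horizon radius is \cite{Wheeler}
\begin{equation}\label{bh}
ds^2=-fdt^2+\frac{dy^2}f+y^2d\Omega_{D-2}^2,\qquad f=1-y^2\psi,\qquad h(\psi)=h(1)\,y^{1-D}.
\end{equation}

We define
\begin{equation}
\bar l(\psi)=\frac{\psi h'}h,\qquad F(\psi)=\frac{d\ln\bar l}{d\ln\psi},\qquad
B(\psi)=1-F(\psi)=\psi\Big(\frac{h'}h-\frac{h''}{h'}\Big).
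\end{equation}
Without an argument, $\bar l$ and $F$ denote the values at the horizon $\psi=1$. We also set
\begin{equation}
a=1-2F,\qquad b=1-F .
\end{equation}
At leading order the temperature is $T=n/(4\pi\bar l)$, and $d\ln T/d\ln r_h=-a$ when the horizon radius $r_h$ is varied.

Throughout we assume that $h'>0$ and $B>0$ for $0\le\psi\le1$. The first condition makes the exterior of (\ref{bh}) regular, and the second is the large $D$ form of the no-ghost condition of \cite{TS}. For non-negative couplings, the weights $\tilde\alpha_l\psi^l/h$ define a probability distribution for the order $l$. Its mean is $\bar l(\psi)$, and $F(\psi)$ is its variance divided by its mean. The variance is at most $(l_{\max}-\bar l)(\bar l-1)$, so
\begin{equation}\label{bound}
0\le F(\psi)\le\big(\sqrt{l_{\max}}-1\big)^2 .
\end{equation}
In particular the assumptions hold for all non-negative couplings up to cubic order.

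Near the horizon we use the coordinate $\rho$ defined by $h(\psi)=h(1)e^{-\rho}$, so that $f=1-\psi$ at leading order. A dot denotes $\partial_\rho$. The functions $\mathcal T=e^\rho h'$ and $\mathcal U=e^\rho h''$ obey
\begin{equation}\label{TU}
\psi\dot{\mathcal T}=h(1)B,\qquad \dot\psi\,\mathcal U=\dot{\mathcal T}-\mathcal T .
\end{equation}

Our main tool is an algebraic identity. Suppose the curvature is diagonal in some frame, with entries $K_{\mu\nu}=R^{\mu\nu}_{\mu\nu}$ (no sum). Then $L_l$ is the sum of $K_{\mu_1\mu_2}\cdots K_{\mu_{2l-1}\mu_{2l}}$ over ordered sets of $2l$ distinct directions, and $\mathcal E^\mu_\mu$ is $\sum\alpha_lL_l$ with the direction $\mu$ omitted. For a brane direction $i$ and a sphere direction $\theta$ it follows that
\begin{equation}\label{diff}
\mathcal E^i_i-\mathcal E^\theta_\theta=2\sum_{\mu\ne i,\theta}(K_{\theta\mu}-K_{i\mu})M_\mu,\qquad
M_\mu=\sum_l l\alpha_lL_{l-1}\big|_{i,\theta,\mu\ \rm omitted}.
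\end{equation}
Let $0,1$ label the time-radius plane, and write $K_{\theta\theta'}=\psi$, $K_{\theta0}=nx_0$, $K_{\theta1}=nx_1$, $K_{01}=n^2x_2$. Each sum over a sphere direction gives a factor $n$, so at large $n$
\begin{equation}\label{M}
\begin{gathered}
M_0=h'+2x_1h'',\qquad M_1=h'+2x_0h'',\\
M_{\theta'}=h'+2(x_0+x_1+x_2)h''+4x_0x_1h'''.
\end{gathered}
\end{equation}
On the leading order background, $x_0=x_1=\dot\psi/2$ and $x_2=\ddot\psi/2$. This gives
\begin{equation}\label{M0}
M_0=M_1=e^{-\rho}\dot{\mathcal T},\qquad M_{\theta'}=e^{-\rho}\ddot{\mathcal T}.
\end{equation}

\subsection{Effective equations}

We write flat space as $\eta=-dt^2+2dtdr+dz^idz^i/n+r^2d\Omega_{n+1}^2$ and set $\mathsf R=r^n$. Let $V$ be the affinely parametrized congruence of straight null lines with $V_t=1$ and $V_i=-w_i(t,z)/n$ at $r=1$. Our ansatz is
\begin{equation}\label{ansatz}
ds^2=\eta+\psi\,(V_\mu dx^\mu)^2+\frac{\gamma_{ij}}{n^2}dz^idz^j+\dots,\qquad h(\psi)=\frac{m(t,z)}{\mathsf R}.
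\end{equation}
The dots stand for corrections of relative order $1/n$ to $g_{tt}$, $g_{tr}$ and $g_{ti}$. We count the frame components of $\mathcal E^\mu_\nu$ in units of $n^2$. Then a $z$-derivative or a factor of $w_i$ costs $n^{-1/2}$, and a $t$-derivative costs $n^{-1}$.

At orders $1$ and $n^{-1/2}$ the equations involve only $m$, $\partial_im$ and $w_i$ at one point. The exact solution (\ref{bh}), displaced and boosted with velocity $v_i/\sqrt n$, has the form (\ref{ansatz}) with
\begin{equation}
m=m_0\,e^{-|z-z_0-vt|^2/2},\qquad w=v-(z-z_0-vt).
\end{equation}
Its parameters can be chosen to match any values of these data. The equations therefore hold at these two orders. This use of an osculating black hole follows \cite{BDMMS}.

At order $1/n$ we first consider (\ref{diff}). The first two terms of (\ref{ansatz}) form a Kerr-Schild metric with a geodesic null vector. In a null frame adapted to $V$, its curvature has no components of positive boost weight \cite{OPP}. Hence the components of negative weight drop out of the transverse equations, which have weight zero. Let $\kappa_I$ be the eigenvalues of the symmetrized optical matrix of $V$, which is $1$ on the sphere and $-\partial_{(i}w_{j)}$ along the brane. The weight zero components of \cite{OPP} reduce at large $n$ to
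\begin{equation}
K_{0I}=K_{1I}=\frac n2\dot\psi\,\kappa_I,\qquad K_{I\theta}=\psi\,\kappa_I .
\end{equation}
The twist is antisymmetric, so it cannot enter $\mathcal E_{ij}$ linearly, and its square is subleading.

The term $\gamma_{ij}$ acts linearly at this order. It adds $-\frac n2\partial_\rho(f\dot\gamma_{ii})$ to $K_{0i}+K_{1i}$ and $-\frac12f\dot\gamma_{ii}$ to $K_{i\theta}$. The dots in (\ref{ansatz}) do not affect the leading differences in (\ref{diff}). Using (\ref{M0}) and $O(p)$ covariance we find
\begin{equation}\label{tensor}
\mathcal E^i_j-\delta^i_j\mathcal E^\theta_\theta=n\,e^{-\rho}\,\partial_\rho\Big[\dot{\mathcal T}\big(2\psi\Sigma_{ij}+f\dot\gamma_{ij}\big)\Big],\qquad
\Sigma_{ij}=\delta_{ij}+\partial_{(i}w_{j)} .
\end{equation}
Regularity at $f=0$ fixes the constant in the first integral. With (\ref{TU}), the solution that vanishes at infinity is
\begin{equation}\label{u}
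\gamma_{ij}=2u\,\Sigma_{ij},\qquad f\dot u=\psi\Big(\frac bB-1\Big),\qquad
u=\int_0^\psi\frac{\bar l(\psi')}{1-\psi'}\Big(1-\frac b{B(\psi')}\Big)d\psi' .
\end{equation}
It is smooth on and outside the horizon, and $u\simeq Fm/\mathsf R$ at large $\mathsf R$.

The omitted corrections follow successively from $\mathcal E^t_r$, $\mathcal E^r_r$ and $\mathcal E^t_i$. The corresponding radial operators are $h'\partial_\rho\delta g_{tr}$, $\partial_\rho(\mathcal T\delta g_{tt})$ and $\partial_\rho(\mathcal T\partial_\rho\delta g_{ti})$. None is singular at the horizon, so the corrections exist as regular quadratures. Their constants are fixed by asymptotic flatness and by redefinitions of $m$ and $w_i$. We will not need their explicit form.

The radial Bianchi identity now gives $\mathcal E^\theta_\theta=0$. The other Bianchi identities show that $\mathsf R\,\mathcal E^r_t$ and $\mathsf R\,\mathcal E^r_i$ are independent of $\mathsf R$ at their first non-trivial order. We may thus evaluate these constraints at large $\mathsf R$, where linearized Einstein gravity applies. This is done in appendix \ref{aA}. With $p_i=mw_i$ the result is
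\begin{gather}
\partial_tm-\partial^2m=-\partial_ip_i,\label{eff1}\\
\partial_tp_i-\partial^2p_i-\partial_im+\partial_j\Big(\frac{p_ip_j}m\Big)+2F\,\partial_j\big(m\Sigma_{ij}\big)=0 .\label{eff2}
\end{gather}
The whole Lovelock series enters through the one number $F$. For $F=0$ we recover \cite{EST}. For $p=1$ and $h=\psi+\alpha\psi^2$ we have $F=\alpha/[(1+\alpha)(1+2\alpha)]$, and we recover the equations and the metric of \cite{CLZ} (see appendix \ref{aC}).

\subsection{Dynamical fluid}

With $p_i=mv_i+\partial_im$ and $P=\ln m$, the effective equations become
\begin{equation}\label{fluid}
\begin{gathered}
\partial_tm+\partial_i(mv_i)=0,\qquad \partial_t(mv_i)+\partial_j(mv_iv_j+\tau_{ij})=0,\\
\tau_{ij}=-a\,m\,(\delta_{ij}+\partial_i\partial_jP)-2b\,m\,\partial_{(i}v_{j)} .
\end{gathered}
\end{equation}
The squared speed of sound is $-a$, and the shear viscosity is $bm$. In the same units the entropy density is $4\pi\bar l\,m$, so their ratio is $\frac1{4\pi}(1-hh''/h'^2)$ at $\psi=1$. For non-negative couplings it is below $1/4\pi$ in every theory other than Einstein gravity.

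\section{Static string solutions}\label{s3}

We now take $p=1$ and $a\neq0$, and expand in $1/N$ with $N=D-2$. Instead of integrating the field equations to higher orders, we use the stationarity of the Euclidean action. We fix the temperature $T$ and choose units in which the spherical black hole of that temperature is exactly (\ref{bh}).

\subsection{Free energy}

Let $\mathcal S$ be a surface of revolution $r(x)$ in flat $\mathbb R^{N+1}$, periodic in $x$ with period $L$. We write its principal curvatures as $q$, with multiplicity $N-1$, and $q-\Sigma$. The normalized elementary symmetric functions of these curvatures are
\begin{equation}\label{Hj}
H_j=q^j-\frac jN\,q^{j-1}\Sigma .
\end{equation}
For $r=e^{P/N}$ and $x=z/\sqrt N$ we have, at leading order,
\begin{equation}
\Sigma=1+P'',\qquad H_1=1-\frac1N\Big(1+P+\frac12P'^2+P''\Big).
\end{equation}
The static form of (\ref{fluid}) is $(e^P\Sigma)'=0$, which says that $H_1$ is constant. After a constant shift of $P$, the relevant surfaces therefore satisfy
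\begin{equation}\label{near}
H_1=1+\mathcal O(N^{-2}),\qquad \Sigma\propto e^{-P}\big(1+\mathcal O(N^{-1})\big).
\end{equation}

Let $ds_\lambda^2+r_\lambda^2d\Omega^2_{N-1}$ be the metric of the parallel surface at distance $\lambda$ from $\mathcal S$. With $y=1+\lambda$ and $f(y)$ from (\ref{bh}), we take the trial metric
\begin{equation}\label{trial}
ds^2=fdt_E^2+\frac{d\lambda^2}f+e^{2U}ds_\lambda^2+e^{-\frac{2U}{N-1}}r_\lambda^2d\Omega_{N-1}^2,\qquad U=\frac{N-1}N\,\Sigma\,\hat u(y).
\end{equation}
Here $\Sigma$ is evaluated on $\mathcal S$, and $\hat u$ is the decaying solution of
\begin{equation}\label{uhat}
y^2\Theta'\,(\psi+f\hat u')=\Theta'(1),\qquad \Theta(y)=y^{N-1}h'(\psi).
\end{equation}
At leading order $\rho=N\lambda$ and $\hat u=u/N$. The metric (\ref{trial}) is smooth at the horizon for every $\mathcal S$.

This metric solves the field equations up to relative errors $\mathcal O(N^{-2})$. Indeed, $U$ preserves the volume element. By (\ref{near}), the averages of $K_{0I}$, $K_{1I}$ and $K_{IJ}$ over the horizon directions are those of (\ref{bh}) up to such errors. At order $1/N$, the equations $\mathcal E^0_0$ and $\mathcal E^1_1$ depend only on these averages. The leading mixed equation is proportional to $(e^P\Sigma)'$, the traceless one is (\ref{tensor}), and the trace follows from the Bianchi identity.

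The remaining errors are removed by inverting the radial operators, and the regularity condition at the horizon then determines $\mathcal S$. So the true solution lies within $\mathcal O(N^{-2})$ of a trial metric. Since the action is stationary there, extremizing the action of (\ref{trial}) over $\mathcal S$ gives the free energy $\mathcal F$ with an error $\mathcal O(MN^{-4})$, where $M$ is the mass. As $\mathcal F=\mathcal O(M/N)$, this is NNLO accuracy.

\paragraph{The part without $U$.} For a smooth static metric the Euclidean action gives \cite{BTZ}
\begin{equation}\label{ham}
\mathcal F=M-TS-\frac1{16\pi G}\int d^{D-1}x\,\sqrt g\;\mathcal E^0_0 ,
\end{equation}
where $S$ is the entropy of \cite{JM}, the horizon integral of $\sum l\alpha_lL_{l-1}/4G$.

At $U=0$ the curvature is diagonal, with $K_{1I}=-f'\kappa_I/2$ and $K_{IJ}=(1-f)\kappa_I\kappa_J$. Now $\kappa_I$ are the principal curvatures of the parallel surface. In terms of their elementary symmetric functions $\sigma_j$,
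\begin{equation}
\mathcal E^0_0=\sum_l\alpha_l(2l)!\Big[(1-f)^l\sigma_{2l}-\tfrac12f'(1-f)^{l-1}\sigma_{2l-1}\Big].
\end{equation}
Since $\partial_\lambda\int\sigma_{j-1}dA=j\int\sigma_jdA$, it follows that
\begin{equation}
\int\mathcal E^0_0\,dA=\partial_\lambda\sum_l\alpha_l(2l-1)!\,(1-f)^l\int\sigma_{2l-1}\,dA .
\end{equation}
The boundary term at infinity cancels $M$ in (\ref{ham}). The horizon term and the entropy leave
\begin{equation}\label{F0}
\mathcal F_0=\frac N{16\pi G}\sum_l\tilde\alpha_l\int_{\mathcal S}dA\Big[H_{2l-1}-\frac{4\pi T\,l}{N+2-2l}H_{2l-2}\Big].
\end{equation}
The divergence structure used here is that of the mass formulas for graphs \cite{Lam,GWW}. In Einstein gravity (\ref{F0}) is the static membrane action of \cite{DKMMMS}.

\paragraph{The contribution of $U$.} Replace $U$ by $\epsilon U$. Only the traceless equation enters the variation:
\begin{equation}\label{dF}
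\frac{d\mathcal F}{d\epsilon}=-\frac1{16\pi G}\int_{\mathcal S}dA\int dy\;y^N(\mathcal E^z_z-\mathcal E^\theta_\theta)\,U .
\end{equation}
In appendix \ref{aB} we show that, for a general profile $\hat u$,
\begin{equation}\label{res}
y^N(\mathcal E^z_z-\mathcal E^\theta_\theta)=\frac{2\Sigma}{N-1}\,\partial_y\big[y^2\Theta'(\psi+f\hat u')\big]+2\Sigma\,\ddot{\mathcal T}u+2\Sigma^2Q[u]+\mathcal O(N^{-1}),
\end{equation}
where
\begin{equation}\label{Q}
Q[u]=\partial_\rho\Big[2\dot{\mathcal U}(\psi+f\dot u)^2-(\dot{\mathcal T}-\mathcal T)f(1-\dot u)^2+(1-\rho f)\dot{\mathcal T}\Big]+(\rho-u)\ddot{\mathcal T}.
\end{equation}
We integrate (\ref{dF}) from $\epsilon=0$ to $1$. In the first term we use (\ref{uhat}) and integrate by parts. This gives
\begin{equation}\label{corr}
\mathcal F-\mathcal F_0=-\frac{Nh(1)}{16\pi G}\int_{\mathcal S}dA\Big[\hat J\,\frac{\Sigma^2}{N^2}+C\,\frac{\Sigma^3}{N^3}\Big],
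\end{equation}
with the two constants
\begin{align}
\hat J&=\frac1{h(1)}\Big[\int_1^\infty y^2\Theta'f\,\hat u'^2dy+\frac1N\int_0^\infty\ddot{\mathcal T}u^2d\rho\Big],\label{Jhat}\\
C&=\frac2{h(1)}\int_0^1d\epsilon\int_0^\infty u\,Q[\epsilon u]\,d\rho .\label{C}
\end{align}
The integrals converge exponentially in $\rho$. At large $N$, $\hat J$ tends to
\begin{equation}\label{J}
J=\int_0^1\frac{\bar l(\psi)\,(B(\psi)-b)^2}{(1-\psi)\,B(\psi)}\,d\psi .
\end{equation}

The correction (\ref{corr}) can be written in the same form as (\ref{F0}). Define a linear map on polynomials by $\langle q^j\rangle=\int_{\mathcal S}H_jdA$. By (\ref{near}), $q-1=\Sigma/N+\mathcal O(N^{-2})$. Then (\ref{Hj}) gives
\begin{equation}
\langle(q-1)^2\rangle=-\int\frac{\Sigma^2}{N^2}dA,\qquad \langle(q-1)^3\rangle=-2\int\frac{\Sigma^3}{N^3}dA,
\end{equation}
with errors $\mathcal O(N^{-4})$ per unit area. The free energy through NNLO is therefore
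\begin{equation}\label{free}
\begin{gathered}
\mathcal F=\frac N{16\pi G}\langle\mathcal G\rangle,\\
\mathcal G(q)=\sum_l\tilde\alpha_l\Big[q^{2l-1}-\frac{4\pi T\,l\,q^{2l-2}}{N+2-2l}\Big]+h(1)\Big[\hat J(q-1)^2+\frac C2(q-1)^3\Big].
\end{gathered}
\end{equation}

\subsection{Uniform and non-uniform black strings}

Under a normal displacement $\delta n$ one has $\delta\int H_jdA=(N-j)\int H_{j+1}\delta n\,dA$ \cite{Reilly}. Hence (\ref{free}) is stationary when
\begin{equation}\label{Phi}
\Phi-\frac\Sigma N\,\partial_q\Phi=0,\qquad \Phi(q)=q\,(N-q\partial_q)\,\mathcal G(q).
\end{equation}
The Codazzi equation reads $\Sigma=-r\,dq/dr$, so (\ref{Phi}) has the first integral
\begin{equation}\label{tension}
\tau=\frac{\Omega_{N-1}}{16\pi G}\,r^N\Phi(q).
\end{equation}
By the Noether identity for translations, this is the tension $\partial\mathcal F/\partial L$ up to an additive constant. The constant is zero, because on any cylinder (\ref{tension}) equals $\mathcal F/L$.

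The spherical black hole corresponds to the root $\Phi(1)=0$. With $q=e^{-\xi}$ we define three coefficients by
\begin{equation}\label{chi}
\Phi=-\Phi_0\,\xi\,\exp\big(\chi_1\xi+\chi_2\xi^2+\dots\big).
\end{equation}
Equation (\ref{free}) determines $\chi_1$ through order $1/N$ and $\chi_2$ at leading order, which is all we need. At leading order
\begin{equation}\label{PhiLO}
\frac\Phi{Nh(1)}=\frac{h(q^2)}{h(1)}\Big[1-\frac{\bar l(q^2)}{q\,\bar l}\Big]+q\Big[J(q-1)^2+\frac C2(q-1)^3\Big],
\end{equation}
so that
\begin{equation}\label{chi1}
\Phi_0\simeq Nh(1)a,\qquad \chi_1=-2\bar l+\frac a2+\frac{2F'(1)-J}a+\mathcal O(N^{-1}).
\end{equation}

Let $\vartheta$ be the slope angle of the profile, so that $rq=\cos\vartheta$. We set
\begin{equation}
\cos\vartheta=e^{-W/N},\qquad \xi=-\frac\zeta{N+\chi_1},\qquad \tau=\tau_0e^{-E},
\end{equation}
where $\tau_0$ is the tension of the UBS at the same temperature. Then (\ref{tension}) becomes
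\begin{equation}\label{W}
W=E-(\zeta-1-\ln\zeta)+\frac{\chi_2}{N^2}(\zeta^2-1)+\mathcal O(N^{-3}).
\end{equation}
The UBS has $E=W=0$ and $\zeta=1+\mathcal O(N^{-2})$. For $E>0$, $\zeta$ oscillates between the two zeros of $W$ and describes a NUBS. Using $dx=dr/\tan\vartheta$ and integrating by parts, its period is $L=\oint d(q^{-1})/\sin\vartheta$, that is,
\begin{equation}\label{L}
L=\frac1{N+\chi_1}\oint\frac{e^{-\zeta/(N+\chi_1)}\,|d\zeta|}{\sqrt{1-e^{-2W/N}}} .
\end{equation}
This gives the NUBS branch through NNLO at any fixed $E$.

Apart from the overall factor, the couplings enter (\ref{L}) only at order $N^{-2}$. Let $L_{GL}$ be the period at $E=0$. We conclude that \emph{through NLO, $L/L_{GL}$ is the same function of $\tau/\tau_0$ in every Lovelock theory with $a\ne0$}.

\section{Instability and critical dimension}\label{s4}

\subsection{Quasinormal modes}

Perturbing (\ref{fluid}) around constant $m$ with $e^{-i\omega t+ik\cdot z}$ gives shear modes $\omega=-ibk^2$ and sound modes
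\begin{equation}\label{qnm}
\omega_\pm=-ibk^2\pm ik\sqrt{a+F^2k^2}.
\end{equation}
The growth rates $-i\omega_\pm$ have the negative sum $-2bk^2$ and the product $ak^2(k^2-1)$. There are thus two generic cases.

For $F<1/2$ the unstable modes are those with $k<1$. Their largest growth rate is $a/(1+\sqrt a)^2$, which for non-negative couplings never exceeds the Einstein value $1/4$. By (\ref{bound}), the EGB theory with $\alpha>0$ is always in this case. There $F=(3+2\alpha+1/\alpha)^{-1}$ is invariant under $\alpha\to1/(2\alpha)$, and so are the non-linear equations. The turning point of the relaxation time, found numerically at $\alpha\simeq0.708$ in \cite{CLZ}, is therefore at the fixed point $1/\sqrt2$.

For $1/2<F<1$ the specific heat is positive and the modes with $k<1$ are stable, as suggested by \cite{GM}. However, all $k>1$ are now unstable. The rate grows like $|a|k^2$ as far as the effective theory can be trusted. This case occurs already for $h=\psi+\tilde\alpha_3\psi^3$, where
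\begin{equation}
F=\frac{4\tilde\alpha_3}{(1+\tilde\alpha_3)(1+3\tilde\alpha_3)}
\end{equation}
exceeds $1/2$ for $1/3<\tilde\alpha_3<1$. In either case there may be further instabilities at much shorter wavelengths, like those of \cite{TS}, which the effective equations do not describe.

\subsection{Threshold wavenumber}

To expand (\ref{L}) at small $E$ we use the period formula for a potential $\mathcal V$ with minimum value zero:
\begin{equation}\label{osc}
\oint\frac{g\,|d\zeta|}{\sqrt{2(E-\mathcal V)}}=\frac{2\pi g}{\sqrt{\mathcal V_2}}\Big[1+E\Big(\frac{g''}{2g\mathcal V_2}-\frac{g'\mathcal V_3}{2g\mathcal V_2^2}+\frac{5\mathcal V_3^2}{24\mathcal V_2^3}-\frac{\mathcal V_4}{8\mathcal V_2^2}\Big)+\dots\Big].
\end{equation}
Here $\mathcal V_j$ is the $j$-th derivative, and the right side is evaluated at the minimum. In our case $g=e^{-\zeta/(N+\chi_1)}$ and, from (\ref{W}),
\begin{equation}
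\mathcal V_2=1-\frac{6\chi_2}{N^2},\qquad \mathcal V_3=-2+\frac{12\chi_2}{N^2},\qquad \mathcal V_4=6-\frac{48\chi_2}{N^2}.
\end{equation}
By (\ref{trial}), the horizon radius of the UBS is $r_0=e^{-1/(N+\chi_1)}(1-u_h/N^2)+\mathcal O(N^{-3})$, where $u_h$ is the horizon value of (\ref{u}). The physical threshold wavenumber $k_{GL}=2\pi/L_{GL}$ is then
\begin{equation}\label{kGL}
k_{GL}\,r_0=\sqrt N\Big[1+\frac{\chi_1}N-\frac{3\chi_2+u_h}{N^2}+\mathcal O(N^{-3})\Big].
\end{equation}

In Einstein gravity $\Phi\propto q^2-q$, so $\chi_1=-3/2$, $\chi_2=1/24$ and $u_h=0$. Equation (\ref{kGL}) becomes $\sqrt n\,(1-\frac1{2n}+\frac7{8n^2})$, the known result \cite{ELMST}. In the EGB theory its NLO term, written out in appendix \ref{aC}, agrees with the threshold of the dispersion relation of \cite{ST}.

The NNLO term is new. To first order in $\alpha=\tilde\alpha_2$, appendix \ref{aC} gives
\begin{equation}\label{small}
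\chi_1=-\frac32-\alpha\Big(1-\frac{11}N\Big),\qquad \chi_2=\frac1{24}+\frac{5\alpha}2,\qquad u_h=\alpha .
\end{equation}
The relative change of $k_{GL}r_0$ is thus $-(\alpha/N)(1-1/N)$. Since $\alpha=N^2(1-5/N+\dots)\,\alpha_2/r_0^2$, we obtain
\begin{equation}\label{D8}
\frac{k_{GL}}{k_{GL}^{\rm Einstein}}\bigg|_{r_0}=1-\big(D-8+\mathcal O(1/D)\big)\frac{\alpha_2}{r_0^2}+\mathcal O(\alpha_2^2).
\end{equation}
The subleading term has the sign needed for the reversal discussed in \cite{ST} and places it near $D=8$. This fits the numerical results for $5\le D\le8$ \cite{BDR}. The sign at $D=8$ itself depends on the remainder.

\subsection{Critical dimension}

The denominator of (\ref{L}) supplies a further factor $1+W/2N+\dots$, and $W$ averages to $E/2$ on a small orbit. Together with (\ref{osc}) this gives $L/L_{GL}=1+c_LE+\mathcal O(E^2)$, with
\begin{equation}\label{landau}
c_L=\frac1{12}\Big[1-\frac9N+\frac\Gamma{N^2}+\mathcal O(N^{-3})\Big],\qquad \Gamma=6+12\chi_1+24\chi_2 .
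\end{equation}
For $a>0$, the transition at fixed temperature is of second order when $c_L>0$.

For the microcanonical ensemble, we integrate the tension to get
\begin{equation}
\mathcal F_{\rm NUBS}-\mathcal F_{\rm UBS}\simeq-\frac{\tau_0(L-L_{GL})^2}{2c_LL_{GL}} .
\end{equation}
At leading order $d\ln L_{GL}/d\ln T=-1/a$, $d\ln M_{\rm UBS}/d\ln T=-N/a$ and $\tau_0L=aM/N$. Along the branch at fixed $L$ we therefore have $\delta\ln T=ac_LE$. Using $M=\mathcal F-T\partial_T\mathcal F$, the mass changes by $-Nc_LEM$ through the UBS term and by $EM/N$ through the difference above. Hence
\begin{equation}\label{micro}
\delta\ln M\propto-E\Big[1-\frac9N+\frac{\Gamma-12}{N^2}+\mathcal O(N^{-3})\Big],
\end{equation}
with a positive prefactor.

To compare with \cite{ST}, let $\varepsilon$ be the amplitude of the oscillation of $n\ln r_h$. At leading order $\Sigma=\zeta$, and the amplitude of $\zeta$ is $\sqrt{2E}$. Then (\ref{trial}) gives $2E=\varepsilon^2[1+(4+2\chi_1-2u_h)/N]$, and
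\begin{equation}
\frac L{L_{GL}}=1+\frac{\varepsilon^2}{24}\Big(1-\frac{5-2\chi_1+2u_h}n\Big).
\end{equation}
With the formulas of appendix \ref{aC} this reproduces eq.~(4.14) of \cite{ST}, including its logarithms and arctangent. The coupling dependence of that NLO coefficient thus comes entirely from the conversion between $\varepsilon$ and the tension. In the thermodynamic response $c_L$ the couplings first appear through $\Gamma$.

For the EGB theory, (\ref{small}) and appendix \ref{aC} give
\begin{equation}
\Gamma=-11+48\alpha+\mathcal O(\alpha^2),\qquad \Gamma\to-35\quad(\alpha\to\infty).
\end{equation}
So $\Gamma$ is not monotonic in the coupling. Setting the truncated brackets in (\ref{landau}) and (\ref{micro}) to zero gives $D_*\approx12.1$ and $13.1$ in Einstein gravity, against the accepted $12.5$ and $13.5$. At large $\alpha$ it gives $13.9$ and $14.7$, while a small $\alpha$ lowers both values. These zeros of truncated series are only estimates. The controlled results are the coefficients.

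\section{Summary}\label{s5}

We derived the large $D$ effective equations for black $p$-branes in Lovelock gravity. They depend on the couplings only through $F$, and the sign of $1-2F$ decides whether long or short waves are unstable. For static strings we obtained the free energy through NNLO and reduced the NUBS branch to a quadrature. This gave the threshold wavenumber and the coefficient that controls the order of the transition. The results reproduce \cite{CLZ} and the NLO threshold and NUBS coefficient of \cite{ST}, and extend them by one order and to the general theory.

Our time-dependent equations are of leading order only, so the NLO dynamics is still known just for the EGB string \cite{ST}. The static expansion breaks down when $a=\mathcal O(1/D)$, since $\chi_1$ is then generically of order $D$. That region needs a separate scaling limit.

\appendix

\section{The constraints at large $\mathsf R$}\label{aA}

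We use the Minkowski time $\bar t=t-r$ and $x^i=z^i/\sqrt n$, with $A,A'$ running over $(\bar t,i)$. From (\ref{ansatz}) and (\ref{u}), the leading perturbation of flat space is
\begin{equation}
\delta g_{\bar t\bar t}=\delta g_{\bar tr}=\frac m{\mathsf R},\qquad
\delta g_{\bar ti}=\delta g_{ri}=-\frac{p_i}{\sqrt n\,\mathsf R},\qquad
\delta g_{ij}=\frac{\pi_{ij}}{n\mathsf R},
\end{equation}
where $\pi_{ij}=p_ip_j/m+2Fm\Sigma_{ij}$. The higher Lovelock terms are $\mathcal O(\mathsf R^{-2})$.

A surface of constant $r$ has extrinsic curvature $\mathcal K_{AA'}=\frac12\partial_r\delta g_{AA'}-\partial_{(A}\delta g_{A')r}$ along the brane and $(1-\delta g_{rr}/2)/r$ on the sphere. Let $\mathcal K=\mathcal K^A_A$, and let $\mathcal R$ be the linearized scalar curvature of $\delta g_{AA'}$. The Gauss and Codazzi equations read
\begin{gather}
n(n+1)\,\delta g_{rr}=2(n+1)r\mathcal K-r^2\mathcal R,\\
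\partial^{A'}\mathcal K_{AA'}-\partial_A\mathcal K+\frac{n+1}{2r}\partial_A\delta g_{rr}=0 .
\end{gather}
Eliminating $\delta g_{rr}$ shows that
\begin{equation}
t_{AA'}=\mathcal K_{AA'}+\frac1n\,\eta_{AA'}\Big(\mathcal K-\frac r2\mathcal R\Big)
\end{equation}
is conserved. At leading order $2\mathsf R\,\mathcal K=nm$ and $\mathsf R\,\mathcal R=n\,\partial^2m$, where $\partial_i$ again means $\partial/\partial z^i$. Therefore
\begin{equation}
\begin{gathered}
2\mathsf R\,t_{\bar t\bar t}=-nm,\qquad 2\mathsf R\,t_{\bar ti}=\sqrt n\,(p_i-\partial_im),\\
2\mathsf R\,t_{ij}=-\pi_{ij}+2\partial_{(i}p_{j)}+\delta_{ij}(m-\partial^2m).
\end{gathered}
\end{equation}
The corrections omitted in (\ref{ansatz}) do not enter these expressions. The equation $\partial_tt_{\bar t\bar t}=\sqrt n\,\partial_it_{\bar ti}$ is (\ref{eff1}). After using it, $\partial_tt_{\bar ti}=\sqrt n\,\partial_jt_{ij}$ is (\ref{eff2}).

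\section{The traceless equation at next order}\label{aB}

Here we derive (\ref{res}). The principal curvatures of a parallel surface are $\kappa_I/(1+\lambda\kappa_I)$. Let $k_I$ be the logarithmic $\lambda$-derivatives of the scale factors in (\ref{trial}). By (\ref{near}), up to $\mathcal O(N^{-2})$,
\begin{equation}
\Delta\equiv k_\theta-k_z=\Sigma\,(y^{-2}-\hat u')+\frac{\rho\Sigma^2}N,\qquad k_\theta=\frac1y+\frac\Delta N .
\end{equation}

In terms of the arclength $s$, the intrinsic curvatures of a cross section are $K^{\rm int}_{\theta\theta'}=(1-r_s^2)/r^2$ and $K^{\rm int}_{z\theta}=-r_{ss}/r$. The factor $U$ changes the first only at $\mathcal O(N^{-2})$. It changes the second by
\begin{equation}
2UP''+P'\partial_zU+\partial_z^2U=U(\Sigma-1),
\end{equation}
where we used $U\propto e^{-P}$. Hence
\begin{equation}
X\equiv K^{\rm int}_{\theta\theta'}-K^{\rm int}_{z\theta}=\frac\Sigma{y^3}+\frac{\Sigma u+\Sigma^2(1+\rho-u)}N .
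\end{equation}

The only off-diagonal curvature component is proportional to $\partial_sk_\theta+\Delta\,\partial_s\ln r$. Its leading term vanishes by (\ref{near}), so (\ref{diff}) applies. The diagonal components are
\begin{equation}
K_{0I}=-\tfrac12f'k_I,\qquad K_{1I}=K_{0I}-f(k_I'+k_I^2),\qquad K_{IJ}=K^{\rm int}_{IJ}-fk_Ik_J,
\end{equation}
with primes denoting $\partial_y$. To the required order they give
\begin{equation}\label{Kdiff}
\begin{aligned}
K_{\theta0}-K_{z0}&=-\tfrac12f'\Delta,\\
K_{\theta1}-K_{z1}&=-\tfrac12f'\Delta-f\Delta'-2f\Delta/y+f\Delta^2,\\
K_{\theta\theta'}-K_{z\theta'}&=X-f\Delta/y-f\Delta^2/N .
\end{aligned}
\end{equation}

We first evaluate the $M_\mu$ on the spherical black hole. Counting the sphere directions exactly gives
\begin{equation}
M_0=M_1=\frac{\Theta'}{(N-1)y^{N-2}},\qquad M_{\theta'}=\frac{\Theta''}{(N-1)(N-2)y^{N-3}} .
\end{equation}
With these values, $y^N$ times (\ref{diff}) equals
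\begin{equation}
\frac2{N-1}\Big[y^3\Theta''X-(y^2\Theta'f\Delta)'\Big]+2(\dot{\mathcal T}-\ddot{\mathcal T})f\Delta^2 .
\end{equation}
Since $1-f=y^2\psi$, the part linear in $\Sigma$ gives the first two terms of (\ref{res}). With $\mathsf d=1-\dot u$, the quadratic part is $2\Sigma^2Q_1$, where
\begin{equation}
Q_1=(1+\rho-u)\ddot{\mathcal T}-\partial_\rho(\rho f\dot{\mathcal T})+(\dot{\mathcal T}-\ddot{\mathcal T})f\mathsf d^2 .
\end{equation}

It remains to include the change of the $M_\mu$. Define
\begin{equation}
\mathsf e=1-f\mathsf d=\psi+f\dot u,\qquad \beta_0=\tfrac12\dot\psi\,\mathsf d,\qquad \beta_1=\beta_0-f\dot{\mathsf d},
\end{equation}
so that $\beta_0+\beta_1=\dot{\mathsf e}$. The leading values of the three differences (\ref{Kdiff}) are $N\Sigma\beta_0$, $N\Sigma\beta_1$ and $\Sigma\mathsf e$. The arguments of (\ref{M}) shift by $\delta\psi=2\Sigma\mathsf e/N$, $\delta x_{0,1}=\Sigma\beta_{0,1}/N$ and $\delta x_2=0$. Therefore
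\begin{equation}
e^\rho\delta M_{0,1}=\frac{2\Sigma}N\big(\mathsf e\,\dot{\mathcal U}+\beta_{1,0}\,\mathcal U\big),\qquad
e^\rho\delta M_{\theta'}=\frac{2\Sigma}N\big(\mathsf e\,\ddot{\mathcal U}+\dot{\mathsf e}\,\dot{\mathcal U}\big).
\end{equation}
These contribute $2\Sigma^2Q_2$, where, by (\ref{TU}),
\begin{equation}
Q_2=2\partial_\rho(\mathsf e^2\dot{\mathcal U})+4\,\mathcal U\beta_0\beta_1=2\partial_\rho(\mathsf e^2\dot{\mathcal U})-(\dot{\mathcal T}-\mathcal T)\,\partial_\rho(f\mathsf d^2).
\end{equation}
The sum $Q_1+Q_2$ is (\ref{Q}).

As a check, Einstein gravity has $Q[0]=1$, and (\ref{res}) at $\hat u=0$ is $2\Sigma(\Sigma-1)$. This vanishes on both the sphere and the cylinder, as it must.

\section{The Einstein-Gauss-Bonnet case}\label{aC}

For $h=\psi+\alpha\psi^2$, put $Z=1+2\alpha\psi$ and $c=1+2\alpha$. Then $\bar l(\psi)=2Z/(1+Z)$ and $B=(1+Z^2)/[Z(1+Z)]$. The integral (\ref{u}) gives
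\begin{equation}\label{uGB}
2u=\frac1{1+\alpha}\Big[2\arctan Z-\frac\pi2+\frac1c\ln\frac{1+Z^2}2-2\ln\frac{1+Z}2\Big],
\end{equation}
which is the radial function in the metric of \cite{CLZ}. The integral (\ref{J}) is
\begin{equation}
J=\frac2{c^2(1+c)^2}\Big\{c^2(c-1)+2c\ln\frac{1+c}2-(1+c^2)\Big[\frac12\ln\frac{1+c^2}2+c\Big(\arctan c-\frac\pi4\Big)\Big]\Big\}.
\end{equation}
Through NLO, (\ref{kGL}) reads $k_{GL}r_0=\sqrt n\,(1-k_1/n)$ with
\begin{equation}
k_1=-1-\chi_1=\frac{1+4\alpha+13\alpha^2+10\alpha^3}{2(1+\alpha)(1+\alpha+2\alpha^2)}+\frac Ja .
\end{equation}

At small $\alpha$ we have $u=\alpha\psi$, so (\ref{C}) with $Q[0]=1$ gives $C=2\alpha$. From (\ref{uhat}), $f\hat u'=e^{-\rho}(\rho/N-\alpha f)$ to the order needed. The term of (\ref{Jhat}) linear in $\alpha$ is then
\begin{equation}
\hat J=-\frac{2\alpha}N\int_0^\infty\rho\,e^{-\rho}d\rho=-\frac{2\alpha}N .
\end{equation}
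Thus (\ref{corr}) vanishes for $\Sigma=1$ at this order. This is as expected, because the Einstein UBS is itself of the form (\ref{trial}) with $U=0$ for a suitable $f$.

Using $4\pi T=N-1-(N+1)\alpha$, equation (\ref{Phi}) gives, to the required accuracy,
\begin{equation}
\Phi\propto q(q-1)\Big[1+\alpha\,\frac{N-12}{N-1}(q-1)+2\alpha(q-1)^2\Big].
\end{equation}
Expanding in $\xi$ yields (\ref{small}).

At large $\alpha$, (\ref{uGB}) shows that $\dot u=\mathcal O(\min(\alpha^{-1},\psi))$. Moreover $\mathcal T/h(1)=\mathcal O(\psi^{-1})$ and $\mathcal U/h(1)=\mathcal O(\psi^{-2})$, and the same bounds hold for their $\rho$-derivatives. The range $\psi>1/\alpha$ has length $\mathcal O(\ln\alpha)$ in $\rho$, so $J=\mathcal O(\alpha^{-1})$ and $C=\mathcal O(\alpha^{-1}\ln^2\alpha)$. Then (\ref{PhiLO}) tends to $q^4-q^3$, which gives $\chi_1=-7/2$, $\chi_2=1/24$ and $\Gamma=-35$.

\end{document}
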